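# How Patient Can Myopic Learners Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two privately informed players repeatedly choose binary actions and learn from each other's choices. Migrow (2022) shows that under a symmetric signal structure myopic play is an equilibrium, and that it is unique within two families of symmetric strategies. We show that it is the only Nash equilibrium outcome, with no restriction on strategies or beliefs, if both discount factors are at most $(\sqrt5-1)/2$. The bound is sharp: if both exceed it, some symmetric model has a non-myopic equilibrium. We also find the sharp bound for every finite horizon. Finally, even the normal model has non-myopic equilibria when the players are sufficiently patient.

## 1. Introduction

An agent who expects to keep watching her neighbor has a reason to choose actions that draw information out of him. Models of social learning often set this motive aside and assume myopia. Migrow (2022) justifies the assumption in a two-player game with one-time signals, binary actions and a symmetric information structure: myopic play is an equilibrium at every degree of patience.

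This justification is much stronger if there is no other equilibrium. Migrow excludes other equilibria in symmetric strategies that use one or two thresholds per period. He asks whether equilibria exist in general non-threshold strategies, or in non-symmetric strategies. The natural conjecture is that none do.

We determine the range of patience in which this conjecture holds. For a player with discount factor $\delta_i$ and last date $\bar T$, let
$$\rho_i=\sum_{t=2}^{\bar T}\delta_i^t .$$
Theorem 1 shows that every Nash equilibrium is myopic on path if $\rho_a,\rho_b\le1$. Strategies may be mixed, non-monotone and asymmetric. In the infinite game the condition reads $\delta_i\le(\sqrt5-1)/2\approx0.618$. Theorem 2 shows that whenever $\rho_a,\rho_b>1$, some symmetric model has a non-myopic perfect Bayesian equilibrium. Thus, with a common discount factor, $\rho\le 1$ is necessary and sufficient for uniqueness in all symmetric models.

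The sum starts at 2 because today's action can change the opponent's action only tomorrow, and that change can be used only on the day after. To prove uniqueness we study the highest type who takes the low action and the lowest type who takes the high action. When $\rho_i\le1$, their incentive constraints together contradict the monotonicity of beliefs in signals.

The example behind Theorem 2 uses clustered signals, but multiplicity does not depend on clustering. Theorem 3 constructs a non-myopic equilibrium in the normal model, Migrow's leading example, for every common discount factor close to one.

**Related Literature.** The model and the existence of the myopic equilibrium are due to Migrow (2022). We also use his observation that a type located at the opponent's threshold learns everything she needs from the opponent's current action.

Rosenberg, Solan and Vieille (2013) prove a folk theorem for the exchange of information about two independent states, with finitely many signals. The quantity $\delta^2+\delta-1$ appears in one of their constructions, which also rewards a costly action two periods later. Luo and Wolitzky (2026) prove folk theorems for social learning with repeated actions, including bad equilibria with non-revealing, non-myopic play. Theorems 2 and 3 are in the same spirit. Our constructions must, however, handle a continuum of types whose extremes never pool at the first date. We know of no earlier sharp bound for uniqueness.

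Mossel, Sly and Tamuz (2015) and Huang, Strack and Tamuz (2024) study long-run learning by forward-looking agents. From the former we borrow two devices. One is to bound the gain from a non-myopic action by the value of information. The other is to prescribe some moves and complete the profile by a fixed point.

## 2. Model

Players $a$ and $b$ simultaneously choose actions in $\{-1,+1\}$ at dates $t=0,\dots,\bar T\le\infty$, and observe all past actions. The state $x$ has a continuous, full-support density $f$ with mean zero. Action $z$ pays $zx$. Payoffs are unobserved, and player $i$ discounts them by $\delta_i\in(0,1)$.

*Signals.* Before date 0 each player $i$ receives a private signal $s_i$. Given $x$, the signals are independent, with a full-support density $g(\cdot|x)$ of mean $x$. Throughout, the model is **symmetric**: $f(x)=f(-x)$ and $g(s|x)=g(-s|-x)$.

Let $E(s,S)$ be the expectation of $x$ given that one signal equals $s$ and the other lies in $S$. We keep Migrow's assumption:

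**[E.1]** For each $S$ that is a point or has positive measure, $E(s,S)$ is strictly increasing in $s$, with a positive limit at $+\infty$ and a negative limit at $-\infty$.

*Equilibrium.* A strategy measurably maps signals and histories to mixed actions. In a Nash equilibrium almost every type best replies. A profile is *myopic on path* if, with probability one, every action maximizes the player's current expected payoff. Migrow (2022, Theorem 1) proves that myopic play is a perfect Bayesian equilibrium of every symmetric model.

## 3. Claims and Regret

### 3.1. Claims

Call $u=s_a$ and $v=-s_b$ the players' *types*. Write H ("my type is the higher one") for $a$'s action $+1$ and for $b$'s action $-1$. Write L for the other action. Pairs of claims list $a$ first, so HL and LH are agreements. Define
$$w(u,v)=\int x f(x)\,g(u|x)\,g(-v|x)\,dx .$$

**Observation 1.**

(i) *$w(u,v)=-w(v,u)$, and $w(u,v)$ has the sign of $u-v$.*

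(ii) *Let $n\ge0$ be bounded, measurable and not a.e. zero. If $u<u'$ and $\int n(v)w(u,v)\,dv\ge0$, then $\int n(v)w(u',v)\,dv>0$.*

(iii) *Every non-degenerate interval $I$ has an interior point $\sigma(I)$ such that $\int_I w(u,v)\,dv$ is negative for $u<\sigma(I)$ and positive for $u>\sigma(I)$.*

*Proof.* (i) Substituting $-x$ for $x$ gives antisymmetry. So $w(v,v)=0$, and E.1 gives the sign.

(ii) Scale $n$ so that $n\le1$. By Lyapunov's convexity theorem, there is a set $S$ whose indicator has the same integrals as $n$ against $w(u,\cdot)$, $w(u',\cdot)$ and a fixed positive density. Apply E.1 to $-S$.

(iii) By (i), $\int_I\int_I w=0$. Now use (ii). ∎

### 3.2. Regret

By (i) the two players face the same problem, so we describe it for a type $u$ facing types $v$. A *plan* is a continuation strategy for that type. Against a given opponent it determines $n(v)$, the expected discounted number of H claims when the opponent has type $v$.

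Up to a positive affine transformation, the plan pays $\int n(v)w(u,v)\,dv$, integrated over the opponent's remaining types. Its *regret* is the shortfall from the full-information payoff. Each wrong claim against $v$ contributes $|w(u,v)|$, suitably discounted. A type's regret at a history is that of her best plan.

### 3.3. Exponential models

Our constructions use the following family. Let $p$ be an even, finite mixture of normal densities with common variance $\tau^2$, and let $0<\eta^2<1/(2\tau^2)$. Put $K(\theta)=\log\int e^{\theta s}p(s)\,ds$. Draw $\theta$ with density proportional to
$$\frac{\theta}{K'(\theta)}\exp\Big(2K(\theta)-\frac{\theta^2}{2\eta^2}\Big),$$
and set $x=K'(\theta)$ and $g(s|x)=p(s)e^{\theta s-K(\theta)}$. We call such a model *exponential*.

**Observation 2.** *Exponential models satisfy the assumptions of Section 2, and*
$$w(u,v)\propto p(u)p(v)\,\psi(u-v),\qquad \psi(y)=y\,e^{\eta^2y^2/2}.$$
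*They include every symmetric model with a normal state and normal noise.*

*Proof.* The function $K'$ is an odd, increasing diffeomorphism of $\mathbb R$, and $K(\theta)=\tau^2\theta^2/2+O(|\theta|)$. So the prior is well defined, symmetric and of full support, and $g(\cdot|x)$ has mean $x$.

Given the other signal's set, raising $s$ tilts a full-support posterior on $\theta$ by $e^{\theta s}$. This gives E.1. Next, $w(u,v)\propto p(u)p(v)\int\theta e^{\theta(u-v)-\theta^2/2\eta^2}d\theta$, which is the stated formula.

If $p$ is a single normal density, then $x\sim N(0,\tau^4/(\eta^{-2}-2\tau^2))$ and $s|x\sim N(x,\tau^2)$. All pairs of variances arise in this way. ∎

In exponential models we divide type $u$'s payoffs by $p(u)$ and drop the constant. We write
$$[u;s,t]=\int_s^t|\psi(u-v)|\,p(v)\,dv,\qquad B(u)=[u;u,\infty],\qquad \sigma(s,t)=\sigma([s,t]).$$
Since $\psi'>0$, the payoff of any plan with $n\not\equiv0$ is strictly increasing in $u$. The function $\sigma(s,t)$ is continuous and increasing in both endpoints, with $\sigma(s,s)=s$.

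## 4. Uniqueness

**Theorem 1.** *In any symmetric model, if $\rho_a\le1$ and $\rho_b\le1$, then every Nash equilibrium is myopic on path. In particular this holds for every horizon if $\delta_a,\delta_b\le(\sqrt5-1)/2$, and for all discount factors if $\bar T\le2$.*

*Proof.* Suppose that play before date $t$ is almost surely myopic. By induction, each positive-probability $t$-history is then of one of two kinds. Either one player's remaining types all lie above the other's, or both players' remaining types form the same interval $I$. Indeed, myopic play splits $I\times I$ at $\sigma(I)$ into two histories of each kind.

At a history of the first kind each type can secure zero regret, so she plays myopically.

Consider a history of the second kind. Let $h$ be the essential supremum of the types in $I$ at which at least one player claims L with positive probability. Let $l$ be the essential infimum of those at which at least one player claims H with positive probability. Then $l\le h$, and we must show that $l=h=\sigma(I)$. Below, $v$ ranges over $I$.

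**Step 1.** Suppose L is optimal for type $u$ of player $i$. Fix any rule that maps the opponent's date-$t$ claim to a claim of her own, and let $r$ be its one-period regret. Then
$$\int_I w(u,v)\,dv\le\rho_i\,r. \tag{1}$$

To see this, let her claim H at $t$, play myopically at $t+1$, and follow the rule from $t+2$ on. At $t$ she gains the left side of (1). At $t+1$ she loses nothing, because the opponent's date-$t$ claim does not depend on her own. At each later date she loses at most $r$.

**Step 2.** We show that $h<\sup I$ and $l>\inf I$. Suppose $h=\sup I$. Take types $u_k\uparrow h$ of one player $i$ for whom L is optimal. The rule "always H" turns (1) into
$$\int_I\big(1+\rho_i\mathbf 1_{v>u_k}\big)\,w(u_k,v)\,dv\le0 .$$
By Observation 1(ii), this remains true when $w(u_k,v)$ is replaced by $w(u,v)$ for any $u<u_k$. Letting $k\to\infty$ gives $\int_Iw(u,v)\,dv\le0$ for all $u<\sup I$. This contradicts Observation 1(iii). The argument for $l$ is parallel. Note that this step holds for all discount factors.

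**Step 3.** Again take types $u_k\uparrow h$ for whom L is optimal. Now use the rule "claim H if the opponent claimed L, and L if she claimed H". Almost surely it errs only when $l<v<u_k$ or $u_k<v<h$. Since $\rho_i\le1$, inequality (1) gives
$$\int_I\big(1-\mathbf 1_{l<v<u_k}+\mathbf 1_{u_k<v<h}\big)\,w(u_k,v)\,dv\le0 .$$
The weight in parentheses is nonnegative, and it is not a.e. zero by Step 2. So again we may replace $w(u_k,v)$ by $w(u,v)$ for $u<u_k$ and pass to the limit. We obtain
$$F(u):=\int_{I\setminus(l,h)}w(u,v)\,dv\le0\qquad\text{for all }u<h.$$
The parallel argument, using types near $l$ who claim H, gives $F(u)\ge0$ for all $u>l$.

If $l<h$, then $F$ vanishes on $(l,h)$. This contradicts Observation 1(ii), because $I\setminus(l,h)$ has positive measure. So $l=h$, and the two inequalities for $F$ give $l=h=\sigma(I)$. ∎

## 5. Some Properties of Threshold Play

From now on the model is exponential. This section gives a method for building equilibria.

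A *protocol* labels each history *live* or *frozen*. Continuations of frozen histories are frozen, and claims at frozen histories do not depend on types. At a live history each player does one of two things:

- She *cuts*: she claims H if and only if her type exceeds a threshold.
- She *pools*: one claim is prescribed, and the other claim freezes play.

Let $I$ and $J$ be the closed intervals of remaining types of $a$ and $b$. Let $\alpha,\beta$ be their thresholds, and let $\hat\alpha,\hat\beta$ be the nearest points of $I$ and $J$ respectively. Pooling counts as a threshold at an endpoint. The next intervals are obtained by splitting at $\hat\alpha$ and $\hat\beta$, so they may be single points. The myopic thresholds are $m_a=\sigma(J)$ and $m_b=\sigma(I)$.

A live history is *regular* if agreement there freezes play. A *free subtree* is one in which every live history is regular, both players cut, and HH and LL lead to live histories. A type's preference between claims always presumes an optimal plan afterwards.

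**Observation 3.** *Consider a regular history at which $a$ cuts.*

(i) *If $J$ is not a point, there is a number $\alpha$ such that $a$'s types strictly prefer H above it and L below it. It lies between $m_a$ and $\hat\beta$, and it differs from $\hat\beta$ unless $\hat\beta=m_a$.*

We call $\alpha$ the *optimal threshold*. If $J$ is a point, we define the optimal threshold to be that point. The same applies to $b$.

(ii) *If both players use optimal thresholds and $m_b\le m_a$, then $m_b\le\beta\le\alpha\le m_a$.*

(iii) *After an agreement, a type who followed an optimal threshold, or pooled on a myopically optimal claim, finds it optimal to repeat her claim forever.*

*Proof.* (i) Suppose $\hat\beta\le m_a$; the other case is parallel. If $u\le\hat\beta$ claims H, then either play freezes or she learns that $v\ge u$. So H brings her no useful information beyond $b$'s current claim. Likewise L brings none to $u\ge\hat\beta$. Hence types $u\le\hat\beta$ with $u<m_a$ strictly prefer L, and types $u>m_a$ strictly prefer H.

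Let $\hat\beta\le u\le m_a$. After claiming L, her best plan is H forever if $b$ claimed L, and L forever otherwise. After claiming H, she also claims H forever if $b$ claimed L. So the advantage of H is a maximum of integrals $\int_J n(v)\psi(u-v)p(v)\,dv$ over a fixed family of functions $n\ge1$. It is therefore continuous and strictly increasing in $u$.

(ii) By (i), $\alpha<m_a$ implies $\beta<\alpha$, and $\alpha>m_a$ implies $\beta>\alpha$. The same holds with the players exchanged. Thus $\alpha<\beta$ would force $m_a\le\alpha<\beta\le m_b$. So $\beta\le\alpha$, and the outer inequalities follow.

(iii) After HL, $a$'s types are at least $\min\{m_a,\hat\beta\}\ge\sigma(J\cap(-\infty,\hat\beta])$. The other cases are parallel. ∎

We also allow finitely many *special* cuts at non-regular histories. Each has its threshold confined to a compact range, which may shift continuously with earlier special thresholds.

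**Observation 4.** *There is a profile in which all non-special thresholds are optimal and every special threshold $y$ has the following property. Type $y$ weakly prefers H unless $y$ is at the top of its range, and she weakly prefers L unless $y$ is at the bottom.*

*Proof.* Let non-special thresholds range over $[-\infty,\infty]$, and give the set of profiles the product topology. A type's advantage $D$ from claiming H is jointly continuous in her type and the profile, by discounting and the absence of atoms.

By Observation 3(i), the optimal threshold is therefore continuous wherever $J$ is not a point. It is also continuous where $J$ is a point, because it always lies in $J$.

Map each non-special threshold to the optimal one. Map each special threshold $y$ to the point of its range nearest to $y-D(y)$. The Schauder–Tychonoff theorem gives a fixed point. ∎

**Observation 5.** *Suppose both players cut at finite thresholds at date 0. Suppose also that, at every positive-probability history, every remaining type finds her prescribed claim optimal. Then the resulting outcome is that of a perfect Bayesian equilibrium.*

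*Proof.* Consider a first history of probability zero. If only one player deviated, the other's remaining types form an interval that is bounded on at least one side. Let the deviator be believed to have a single type beyond that bound. If both deviated, assign any single type to each.

From then on beliefs never change, and each type makes her myopic claim. Each player expects a constant claim from the other, so Bayes' rule and sequential rationality hold.

A deviator now learns nothing further, so no deviation has become more attractive. At positive-probability histories, let types who have left their own path follow optimal plans. This does not affect beliefs. ∎

We call such an equilibrium a *threshold equilibrium*, since its play on path is pure and given by thresholds. Its off-path beliefs need not follow Migrow's inertia or reset rules.

## 6. Multiplicity

**Theorem 2.** *If $\rho_a>1$ and $\rho_b>1$, some symmetric model has a threshold equilibrium that is not myopic at date 0.*

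### An example that illustrates Theorem 2

Suppose almost all signals are close to $\pm1$, and a few are close to $\pm R$ with $R$ large. At date 0 both players choose $+1$ unless their signal is close to $-R$.

A player with signal $-1$ loses one unit by doing so. In return, her opponent's next action separates moderate bad news from good news. If she chose $-1$ instead, her signal would be taken for $-R$ and the opponent would stop responding. We can make the information worth almost one unit at each date from date 2 on. She then conforms when $\rho_i>1$.

*Proof of Theorem 2.* Let $\rho=\min\rho_i$, $\bar\rho=\max\rho_i$ and $N=\bar\rho+1$. Fix $\kappa\in(1/\rho,1)$. Let $P$ put mass

- $\pi$ on each of $\pm1$,
- $r=\kappa/(R-1)$ on each of $\pm R$,
- $\gamma$ on each of $\pm(R+1)$,

where $\pi=\tfrac12-r-\gamma$. Choose $R>N$ large and then $\gamma>0$ small, so that
$$\kappa+\gamma R<2\pi,\qquad \gamma(\bar\rho+3)<1. \tag{2}$$
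Next take $\varepsilon>0$ small. Finally, take the exponential model with $p=P*N(0,\eta^2)$ and $\eta$ small.

As $\eta\to0$, the integrals of $\psi(u-v)p(v)$ and $\psi'(u-v)p(v)$ below converge to integrals of $u-v$ and $1$ against $P$. The convergence is uniform for bounded $u$ and for endpoints bounded away from the atoms. We compute in this limit.

The protocol is as follows. At date 0 there are special cuts at $\mu\in[-N,-1-\varepsilon]$ for $a$ and at $\nu\in[1+\varepsilon,N]$ for $b$.

- LH freezes play.
- HL starts a free subtree.
- HH leads to a regular history at which $b$ pools on H and $a$ cuts. A further HH starts a free subtree.
- LL leads to a regular history at which $a$ pools on L and $b$ cuts. A further LL starts a free subtree.

Take a profile from Observation 4. We check $b$'s incentives; those of $a$ are their mirror image.

**Step 1: date 1.** By (2), $\sigma(\mu,\infty)$ tends to a number in $(0,1)$. So $b$'s pooling after HH is myopic. It is therefore optimal, because deviating freezes play. By Observation 3(ii), both thresholds after HL lie in a fixed compact subinterval of $(-1,1)$.

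After HH, $a$'s type $R+\varepsilon$ incurs regret at least $\gamma(1-\varepsilon)$ by claiming H. She incurs at most $(\bar\rho+2)r\varepsilon$ by claiming L forever. So $a$'s threshold exceeds $R+\varepsilon$. Hence, after HH, all of $a$'s types in $(\mu,R+\varepsilon)$ behave alike, whatever $b$ does.

**Step 2: date 0.** Let $D(v)$ be the advantage of H for $b$'s type $v$. Its date-0 part tends to $v$. We consider five ranges.

*If $v\le\mu$*, then L is myopic and H brings no useful information. So $D(v)<0$.

*If $\mu\le v\le-1$*, then $a$'s date-0 claim alone leaves vanishing regret. So $D(v)\le-1+o(1)$.

*If $-1\le v\le1+\varepsilon$*, let her claim L and then play myopically at date 1. She observes a cut in $(-1,1)$, so from date 2 her regret per period is at most $\pi\varepsilon+o(1)$. After H, Step 1 shows that her regret per period is at least $\min\{\pi(v+1),r(R-v)\}-o(1)$. Thus
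$$D(v)\le v-\rho\min\{\pi(v+1),\,r(R-v)\}+\bar\rho\pi\varepsilon+o(1).$$
The first two terms form a convex function that equals $-1$ at $v=-1$ and $1-\rho\kappa<0$ at $v=1$. So $D<0$ on this range when $\varepsilon$ is small.

*If $v\ge N$*, the deviation behind (1) gives $D(v)\ge\int\psi(v-u)p(u)\,du-\bar\rho B(v)$. This bound increases in $v$. At $v=N$ it tends to at least $N-\bar\rho>0$.

*If $1+\varepsilon\le v\le N$*, an optimal plan $n^H$ starting with H claims H at every date against $u<R+\varepsilon$. So for any plan $n^L$ starting with L, we have $n^H-n^L\ge1$ on that set and $n^H-n^L\ge-(\bar\rho+2)$ elsewhere. The payoff difference between the two plans has derivative at least $1-\gamma(\bar\rho+3)-o(1)>0$ throughout this range. For $v<v'$, apply this to $v$'s best H-plan and $v'$'s best L-plan. We get $D(v)<D(v')$.

It follows that $\nu$ is interior, that $D(\nu)=0$, and that $D(v)$ has the sign of $v-\nu$. Observation 3 covers the remaining histories, and Observation 5 gives an equilibrium. In it, $b$'s types in $(0,\nu)$ claim L at date 0, although H is their unique myopic choice. ∎

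The model in Theorem 2 was chosen to fit the discount factors. The next result fixes the model first.

**Theorem 3.** *Let $\bar T=\infty$ and $\delta_a=\delta_b=\delta$. In every exponential model, and in particular in every symmetric normal model, there is $\bar\delta<1$ such that a non-myopic threshold equilibrium exists for all $\delta\in(\bar\delta,1)$. Its probability of a non-myopic action at date 1 stays bounded away from zero as $\delta\to1$.*

The proof is in the Appendix. At date 0 both players lean toward $+1$, shifting their thresholds by an amount of order $\sqrt{1-\delta}$. After they agree on $+1$, marginal types can buy more information with one costly signal. After they disagree, the player who chose $-1$ must repeat that action twice to keep the other responsive. These costs make the shifted threshold type indifferent.

## 7. Conclusions

With a common discount factor, myopic play is the unique equilibrium outcome of every symmetric model exactly when $\delta^2+\dots+\delta^{\bar T}\le1$. For the infinite game the cutoff is $(\sqrt5-1)/2$, and for Migrow's four-period example it is about $0.755$. Beyond the cutoff, myopia can be one equilibrium among others. For patient players this happens even with normal signals.

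Three questions remain open. We do not settle the case $\rho_a\le1<\rho_b$. We do not locate the exact cutoff for the normal model. Finally, our non-myopic equilibria are not invariant under flipping all signs, which is Migrow's notion of symmetric strategies. Theorem 1 excludes non-myopic equilibria with this invariance up to the cutoff, but we do not know whether they exist beyond it.

## Appendix

**Proof of Theorem 3.** Put $\lambda=1/(1-\delta)$. Limits are taken as $\delta\to1$, along subsequences on which the bounded quantities converge. The letters $C$ and $c$ denote positive constants independent of $\delta$.

All finite endpoints of intervals below lie in a compact set independent of $\delta$. On such a set, smoothness and positivity of $p$ and $\psi'$ give the following facts.

- $[s;s,t]$ is of order $(t-s)^2$, and $[t;s,t]/[s;s,t]=1+O(t-s)$.
- $\sigma(s,t)$ is at distance at least $\omega(t-s)$ from both endpoints, for a fixed $\omega>0$.
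- $\sigma$ is Lipschitz in its finite endpoints.

### Regret in free subtrees

Consider a history in a free subtree with optimal thresholds. Write $I=[l,h]$ and $J=[l',h']$, with $l$ and $l'$ finite.

Suppose $\hat\beta\le\hat\alpha$ and $\hat\beta<h'$. Then $b$'s type $\hat\beta$ weakly prefers H, unless $I$ is a point. By Observation 3(iii), H gives her regret at least $\lambda[\hat\beta;\hat\beta,\hat\alpha]$. Therefore
$$\lambda[\hat\beta;\hat\beta,\hat\alpha]\le[\hat\beta;l,\hat\beta]+e', \tag{3}$$
where $e'$ is her regret after LL. If $I$ is a point, (3) is trivial.

**Claim 1.**

(i) *Types in $I\cap J$ that lie in a fixed compact set have regret at most $C\log\lambda$. If $\hat\beta\le\hat\alpha$ and $\hat\beta<h'$, then $\hat\alpha-\hat\beta\le C\sqrt{\log\lambda/\lambda}$.*

(ii) *Suppose the lengths of $I$ and $J$ are bounded below, and their corresponding endpoints differ by $O(\lambda^{-1/3})$ or are both infinite. Then a type at a finite endpoint of her own interval who belongs to $I\cap J$ has regret $o(1)$.*

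*Proof.* We first bound the regret $e$ of the top type of the player with the lower top. Say $l'\le h<h'$; if $h=h'$ there is no regret. Put $s=h-\min\{l,l'\}$. Claiming L forever shows that $e\le C\lambda s^2$. Note that $\hat\beta\le h$, since $\beta\in I$. There are two cases.

*Case H: $\alpha\le h$.* Claiming H gives $e\le[h;h,h']+e_1$, where $e_1$ is her regret after HH. By Observation 3(ii), the new value of $s$ is at most $(1-\omega)s$. This case applies whenever $m_a\le h$.

*Case L: $\alpha>h$.* Claiming L gives $e\le Cs^2+\lambda[h;\hat\beta,h]$. By (3), $e\le Cs^2+(1+Cs)e_1$, where $e_1$ is the regret of $b$'s top type $\hat\beta$ after LL. At that history the tops differ by at most $s$, and $s$ has not grown. Since $\hat\beta\ge m_b$, Case H applies next, with the players exchanged.

So $s$ falls geometrically, and the factors $1+Cs$ have a bounded product. After $C\log\lambda$ steps we have $s\le1/\lambda$. Hence
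$$e\le C\big([h;h,h']+s_*^2\big)\log\lambda+C/\lambda, \tag{4}$$
where $s_*$ is the value of $s$ when Case L first occurs, and $s_*=0$ if it does not occur.

(i) Inequalities (3) and (4) give the bound on $\hat\alpha-\hat\beta$. Now let a type $u\in I\cap J$ claim H while she is above both $\hat\alpha$ and $\hat\beta$, and L while she is below both. If she falls between them, let her switch to the constant claim suggested by the opponent's current claim. This costs at most $C+C\lambda(\hat\alpha-\hat\beta)^2\le C\log\lambda$.

Each HH shrinks $u-\min\{l,l'\}$ by the factor $1-\omega$. The first LL makes $\max\{h,h'\}-u$ bounded, and each later LL shrinks it by the same factor. After $C\log\lambda$ dates, each costing at most $C$, one of these distances is below $1/\lambda$. A constant claim then has negligible regret.

(ii) Suppose the endpoint differences are below a small fixed fraction of the lengths. Then both myopic thresholds are well inside both intervals, so Case H applies. At each such step the lengths fall, and the differences grow, by at most a constant factor.

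Hence Case L does not occur in the first $c\log\lambda$ steps. So $s_*\le C\lambda^{-c}$, and (4) gives $e=o(1)$. Bottom types are handled by reflection. If both tops are infinite, the bottom type first claims L at cost $o(1)$, which leads to bounded intervals satisfying the same hypothesis. ∎

### The protocol

Define $\zeta$ by $\lambda p(0)\zeta^2/2=1$. For bounded $\xi$ and $\xi'$, a permanent error against all types between $\xi\zeta$ and $\xi'\zeta$ then costs type $\xi\zeta$ an amount $(\xi-\xi')^2+o(1)$. Put $B_0=B(0)$.

The protocol is invariant under the mirror map that exchanges the players, negates types and exchanges H with L. We apply Observation 4 within the mirror-invariant profiles, which its map preserves.

At date 0 there are special cuts at $-\nu$ for $a$ and $\nu=k\zeta$ for $b$, with range
$$B_0+[0;0,\sigma(0,\infty)]\le4k^2\le50B_0 .$$

- LH freezes play.
- HL leads to a regular history $M$, at which $a$ and $b$ cut at $-\nu_1$ and $\nu_1=k_1\zeta$. After a further HH, $b$ pools on L while $a$ cuts, and then play freezes. LL at $M$ is the mirror image.
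- HH leads to the history $G_1$ below. LL at date 0 is the mirror image.

At $G_j$, for $j=1,2$, the intervals are $[x_j,\infty)$ and $[y_j,\infty)$, with $(x_1,y_1)=(-\nu,\nu)$. Player $b$ pools on H. Player $a$ has a special cut at $x_{j+1}$, with range $x_{j+1}-\sigma(x_j,\infty)\in[\varepsilon_j,K_j]$. These positive constants are chosen in Step 2.

- If $a$ claims H, play moves to a regular history $U_j$, where $a$ pools on H and $b$ cuts at $y_{j+1}$. A further HH leads to $G_2$ if $j=1$, and to a free subtree if $j=2$.
- If $a$ claims L, play moves to a free subtree with root $F_j$. For $j=1$ only, this is preceded by one *waiting date*, at which $a$ pools on L and $b$ pools on H.

### Verification

**Step 1: the cuts at $U_j$.** Type $y_{j+1}\in(x_{j+1},\sigma(x_{j+1},\infty)]$ is indifferent at $U_j$. Thus
$$\Lambda_j:=\lambda[y_{j+1};x_{j+1},y_{j+1}]=B(y_{j+1})+\delta e_{j+1},$$
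where $e_{j+1}$ is her regret after HH. Claim 1(i) gives $e_3\le C\log\lambda$. It also gives $e_2\le C\log\lambda$, since $y_2$ can claim H at $G_2$ and then use $F_2$. Hence $y_j-x_j=O(\lambda^{-1/3})$ for all $j$, and $e_3=o(1)$ by Claim 1(ii).

At $F_j$ we have $x_j<m_b<m_a<x_{j+1}$, with gaps bounded below. By Observation 3(ii) and Claim 1(i), the history after LL satisfies the hypothesis of Claim 1(ii). So $b$'s type $y_j$ has regret $o(1)$ at $F_j$.

Comparing her two claims at $G_2$ now gives $e_2=\min\{\Lambda_1,B(x_2)\}+o(1)$. Therefore
$$\Lambda_j=(3-j)B(x_{j+1})+o(1).$$
In particular, $y_{j+1}-x_{j+1}\ge c\zeta$, and type $y_2$ strictly prefers H at $G_2$.

Consider $a$'s type $h=x_{j+1}$. If she claims H at $G_j$, she incurs $B(h)$ there, $B(h)$ at $U_j$, and $\Lambda_j+o(1)$ afterwards. Her total regret is
$$(5-j)B(h)+o(1). \tag{5}$$

**Step 2: $x_{j+1}$ is interior.** Write $x=x_j$ and $m=\sigma(x,\infty)$. Choose $K_j$ so that $[h;x,h]>5B(h)$ at $h=m+K_j$. By (5), type $h$ then strictly prefers H, so the top of the range is excluded.

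To choose $\varepsilon_j$, consider any $z\in[x,m]$ with
$$B(z)\le2[z;x,z]. \tag{6}$$
We claim that $2[m;z,m]<B(m)$. This is clear for $z=m$. For $z<m$ we have $2[m;x,z]>B(z)>B(m)$, and the claim follows from $[m;x,m]=B(m)$.

By compactness there is $\varepsilon_j>0$ such that, at $h=m+\varepsilon_j$, all such $z$ satisfy
$$2[h;z,h]+2\big([h;x,h]-B(h)\big)<B(h). \tag{7}$$
The term in parentheses is positive. We choose $K_1,\varepsilon_1$ first. We then choose $K_2,\varepsilon_2$ uniformly over the compact range of $x_2$.

Suppose $x_{j+1}=h=m+\varepsilon_j$. The thresholds $\beta\le\alpha$ at $F_j$ have a common limit $z\le m$. By (3) and Claim 1(ii), $\lambda[\beta;\beta,\alpha]\le[z;x,z]+o(1)$.

Type $\alpha$ is indifferent. Claiming H costs her at least $B(\alpha)$, and claiming L costs at most $[\alpha;y_j,\beta]+\lambda[\alpha;\beta,\alpha]$. So $z$ satisfies (6).

Let type $h$ claim H at $F_j$. After HH the intervals tend to $[z,h]$ and $[z,\infty)$. There the thresholds $\hat\beta\le\hat\alpha$ again have a common limit $z'$, and $z'>z$. If $\alpha\le h$ at this history, the argument just given yields
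$$B(h)\le B(z')\le2[z';z,z']\le2[h;z,h],$$
contrary to (7). So $\alpha>h$. By (3) and Claim 1(ii), claiming L there costs type $h$ at most $2[h;z,h]+o(1)$.

Her total regret from claiming L at $G_j$, including any waiting date, is thus at most
$$(3-j)[h;x,h]+B(h)+2[h;z,h]+o(1).$$
By (7) this is less than (5). So the bottom of the range is excluded too, and type $x_{j+1}$ is indifferent.

**Step 3: $a$'s other types at $G_j$.** Let $h=x_{j+1}$. By Claim 1 and Step 1, each of $a$'s types in a compact set can secure regret $C\log\lambda$ by making her prescribed claim. After L, all of $b$'s types above $h$ behave alike. After H, all of $b$'s types below $y_{j+1}$ behave alike.

Suppose a type $u>h$ weakly prefers L, with optimal plan $n^L$. If $u\ge\sigma(h,\infty)$, then L brings no useful information and H is myopic, a contradiction. So $u<\sigma(h,\infty)$, and $B(u)\ge c$.

The regret bound then forces $n^L\le C\log\lambda$ on $(h,\infty)$. In the same way, type $h$'s optimal H-plan satisfies $n^H\ge\lambda-C\log\lambda$ on $[y_j,y_{j+1}]$. Thus $n^H-n^L\ge-C\log\lambda$ everywhere, and $n^H-n^L\ge\lambda/2$ on $(h,y_{j+1})$.

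The payoff difference between these plans has derivative, in the player's own type, at least $c\lambda\zeta-C\log\lambda>0$. It is nonnegative at $h$, so it is positive at $u$. This is a contradiction.

Now suppose a type $u<h$ weakly prefers H. Types $u\le\sigma(y_j,y_{j+1})$ gain no useful information from H, and L is myopic for them. For the other types, the same estimates apply to $u$'s optimal H-plan and $h$'s optimal L-plan. They again give a contradiction.

**Step 4: the history $M$.** By Observation 3(ii), $k_1\ge0$. If $k_1\ge k$, then $b$'s type $\nu$ would incur regret $4k^2+o(1)$ from L and $B_0+o(1)$ from H. She would strictly prefer H, which is impossible. So $k_1<k$.

After HH, $a$ cuts at $\sigma(\nu_1,\nu)=d\zeta$, where $d=(k+k_1)/2+o(1)$. In the limit, the indifference of type $\nu_1$ reads $4k_1^2=B_0+\min\{4k_1^2,(d-k_1)^2\}$. Hence
$$Q:=4k_1^2=B_0+(k-k_1)^2/4,\qquad k/5<k_1<k .$$
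Type $\nu$ also has regret $Q+o(1)$ at $M$.

If $a$ claims L after HH, her interval is $[-\nu_1,d\zeta]$. Since $k_1>k/5$, all of $b$'s remaining types exceed its myopic threshold. So at that frozen history all of $b$'s types optimally claim H, and all of $a$'s types claim L.

**Step 5: $\nu$ is interior.** Type $\nu$'s date-0 gain from H is $o(1)$. At $G_1$ she can freeze play, with regret $4k^2+o(1)$. Alternatively she can claim H there and at the waiting date, and reach $F_1$. By Step 1 this gives regret $Q'+o(1)$, where
$$Q'=B_0+[0;0,x_2].$$
Freezing at the waiting date is worse than freezing at once. So at date 0 she compares $\min\{4k^2,Q'\}$, her regret after H, with $Q$, her regret after L.

At the bottom of the range of $k$ we have $Q<4k^2<Q'$, so she strictly prefers L. At the top we have $Q>4k^2/25=2B_0>Q'$, so she strictly prefers H. Thus she is indifferent, and in the limit $Q=Q'<4k^2$. In particular, type $y_1=\nu$ strictly prefers H at $G_1$ and at the waiting date.

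**Step 6: $b$'s other types at date 0.** Types $v\le-\nu$ prefer L, because it is myopic and H brings no useful information. All other types claim H from date 1 on if $a$ claimed L at date 0.

Let $v=\xi\zeta$ with $|\xi|<k$. After HH, all of $a$'s types in $[-\nu,\nu]$ behave alike. A plan that freezes play at $G_1$ or at the waiting date brings no useful information, and has regret at least $(\xi+k)^2-o(1)$. Any other plan has regret at least
$$Q+\ell(\xi+k)^2+(1-\ell)(k-\xi)^2-o(1),$$
where $\ell$ is its discounted frequency of L against $[-\nu,\nu]$.

For $\xi\le0$, freezing is better, so the myopic claim L is optimal at date 0. For $\xi\ge0$, claiming L at date 0 secures regret
$$\min\{(\xi+k_1)^2,\;B_0+(\xi-d)^2\}+o(1).$$
In the limit this is at most $Q$, and it is strictly less than $(\xi+k)^2$. So if types $v<\nu$ weakly prefer H along a sequence, then $\xi\to k$ and their optimal plans have $\ell\to0$. Type $\nu$'s optimal H-plan also has $\ell\to0$.

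Next, take an optimal L-plan of a type $v\ge\nu$. Against $u>d\zeta$, play is frozen from date 3 on. If her frozen claim against these types is H, then H is optimal at all her histories from date 1 on. In that case L brings no useful information, and she strictly prefers H at date 0. Otherwise $v\le\sigma(d\zeta,\infty)$, and $n^L\le2$ on $(d\zeta,\infty)$.

For any H-plan with $\ell\to0$ and any L-plan of this last kind,
$$n^H-n^L\ \ge\ \begin{cases}0&\text{for }u<-\nu,\\ -o(\lambda)&\text{for }-\nu<u<d\zeta,\\ \lambda/2&\text{for }d\zeta<u<\nu,\\ -2&\text{for }u>\nu.\end{cases}$$
On compact sets, their payoff difference therefore has derivative at least $c\lambda\zeta-o(\lambda\zeta)-C>0$. Compare with the indifferent type $\nu$, as in Step 3. No type below $\nu$ weakly prefers H, and no type above $\nu$ weakly prefers L.

**Step 7: pooling.** Pooling is myopic for $a$ at $U_j$, and for $b$ after HH at $M$. Since deviations freeze play, it is optimal at those histories.

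Consider $b$ at $G_j$ and at the waiting date. Type $y_j$ prefers H, by Steps 1 and 5. For types in $[y_j,\sigma(x_j,x_{j+1})]$, the best deviation is L forever, which pays zero. They do better by copying $y_j$'s plan, whose payoff increases in the type.

For higher types H is myopic at the waiting date. At $G_j$ it is myopic for types above $\sigma(x_j,\infty)$. The types in between are bounded away from both ends of $[x_j,x_{j+1}]$. Freezing gives them regret at least $c\lambda$, against $C\log\lambda$ from conforming.

The same comparison applies at the waiting date to those of $a$'s types for whom L is not myopic.

Observation 3 covers the remaining cuts and frozen histories, and mirror symmetry covers the other half of the protocol. So Observation 5 gives a threshold equilibrium for all $\delta$ close to one.

At $G_1$, $b$'s types in $(\nu,\sigma(-\nu,\infty))$ claim H although L is their unique myopic choice. The probability of this event tends to a positive limit. ∎
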